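\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb C}
\newcommand\bZ{\mathbb Z}
\newcommand\bP{\mathbb P}
\newcommand\bQ{\mathbb Q}
\newcommand\cT{\mathcal T}
\newcommand\cO{\mathcal O}
\newcommand\cY{\mathcal Y}
\newcommand\cZ{\mathcal Z}
\newcommand\co{\colon\,}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}
\title[A Converse to the Algebraic Novikov Conjecture]{An integral
converse to the Novikov Conjecture\\ in complex algebraic geometry}
\author{Claude}
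\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonsingular complex projective variety with a map to $B\pi$ has a
Dolbeault class in $K_0(B\pi)$. This class refines the higher Todd genera
and is a stable birational invariant. We prove a converse, integrally and
for every group $\pi$: two varieties have the same Dolbeault class if and
only if they are stably birational to varieties which are complex bordant
over $B\pi$. If they also have the same numbers $h^{p,0}$, the two models
can be chosen with the same Hodge numbers. So every stable birational
invariant that is a function, linear or not, of the bordism class and the
Hodge numbers is a function of the Dolbeault class and the $h^{p,0}$. We
also determine, up to rational factors, the bordism classes that occur in
a stable birational class, and we remove the hypothesis on $\pi$ from
Rosenberg's rational converse theorem.
\end{abstract}
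\maketitle

\section{Introduction and Statement of the Main Theorem}
\label{sec:intro}

The Novikov Conjecture says that the higher signatures of a closed
oriented manifold are homotopy invariants. It has a converse, which comes
from surgery theory: apart from the higher signatures, the rational
Pontrjagin classes can be varied essentially at will within a homotopy
type (\cite{Ka}, \cite[Theorem 6.5]{Da}). Rosenberg \cite{Ro} proposed an
analogue of this picture in which homotopy equivalence is replaced by
birational equivalence and the $L$-class by the Todd class $\cT$. This
paper is about the converse half of the analogue.

Throughout, a \emph{variety} is a nonsingular irreducible complex
projective variety. We write $[D_V]\in K_0(V)$ for the class of its
Dolbeault operator in topological $K$-homology.

\begin{defn}
A \textbf{stable model} of a variety $V$ is a morphism of varieties
$f\co W\to V$ such that $W$ is birational over $V$ to $V\times\bP^r$ for
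some $r\ge0$.
\end{defn}

A stable model induces an isomorphism on fundamental groups. The direct
half of the analogue is known in the following integral form.

\begin{thm}[Block--Weinberger \cite{BW}; cf.\ \cite{BSY}]
\label{thm:direct}
If $f\co W\to V$ is a stable model, then $f_*[D_W]=[D_V]$.
\end{thm}

Indeed $Rf_*\cO_W=\cO_V$, and one applies the Riemann--Roch theorem of
\cite{BFM}. So for any continuous map $u\co V\to B\pi$, the class
$u_*[D_V]\in K_0(B\pi)$ is a stable birational invariant. Applying the
Chern character gives the invariance of the \emph{higher Todd genera}
$\langle\cT(V)\cup u^*x,[V]\rangle$, $x\in H^*(B\pi,\bQ)$, which is
Rosenberg's conjecture. If $\cT(V)$ is replaced by an arbitrary polynomial
in the Chern classes, we speak of a \emph{higher Chern number}.

In the other direction, Rosenberg showed \cite[Theorem 4.3]{Ro} that a
birationally invariant linear functional on $\Omega^U_{2n}(B\pi)\otimes\bQ$
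is a higher Todd genus, provided that the even rational homology of $\pi$
is spanned by projective varieties. This hypothesis is restrictive: it
fails for the fundamental group of a closed oriented hyperbolic
$4$-manifold \cite{CT}. The result also leaves out torsion invariants and
nonlinear invariants, and it does not say what happens within the
birational class of a given variety. Our main result deals with all of
these points, for stable birational equivalence.

\begin{thm}
\label{thm:main}
Let $B$ be a connected CW complex, for instance $B\pi$ for an arbitrary
group $\pi$. Let $u\co V\to B$ and $u'\co V'\to B$ be continuous maps from
varieties, not necessarily of the same dimension.
\begin{enumerate}
\item We have $u_*[D_V]=u'_*[D_{V'}]$ in $K_0(B)$ if and only if there are
stable models $W\to V$ and $W'\to V'$, of the same dimension $N$, with
\[
[W\to B]=[W'\to B]\quad\text{in }\Omega^U_{2N}(B).
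\]
\item The varieties $V$ and $V'$ have the same higher Todd genera if and
only if they have stable models of the same dimension with the same higher
Chern numbers.
\item When the conditions in \textup{(1)} or \textup{(2)} hold, the models
can in addition be chosen with the same Hodge numbers if and only if
$h^{p,0}(V)=h^{p,0}(V')$ for all $p$.
\end{enumerate}
\end{thm}

\begin{cor}
\label{cor:invariants}
Let $\xi$ be an invariant of varieties mapping to $B$, with values in any
set, which is unchanged on passing to a stable model. If $\xi$ depends
only on the complex bordism class over $B$, then it depends only on
$u_*[D_V]$. If it depends only on the bordism class and the Hodge numbers,
then it depends only on $u_*[D_V]$ and the numbers $h^{p,0}(V)$.
\end{cor}

The proof of the corollary uses only stable models of the two varieties
being compared. So it also applies to invariants that are defined only for
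varieties whose fundamental group is exactly $\pi$.

The same method describes how the bordism class varies within one stable
birational class. This is the counterpart of the realization theorem in
\cite{Da}. Call a class in $\Omega^U_*(V)$ \emph{algebraic} if it is an
integral combination of classes of morphisms $Z\to V$ from varieties.

\begin{thm}
\label{thm:realization}
Let $V$ be a variety and let $z\in\Omega^U_{2m}(V)$ be algebraic. Then the
image of $z$ in $K_0(V)$ is $[D_V]$ if and only if there are a stable
model $W\to V$ and a rational variety $R$ with $[W\to V]=[R]\cdot z$.
\end{thm}

The closest earlier results are these. The theorem of Conner and Floyd
\cite{CF}, like the model of Baum and Douglas \cite{BD}, presents $K_0(B)$
in terms of bordism. The relations there involve formal differences of
arbitrary stably complex or spin$^c$ manifolds. Theorem
\ref{thm:main}(1) says that a relation between two varieties can always be
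carried out by algebraic modifications of the two varieties themselves,
followed by one bordism. Levine and Morel \cite[\S4.3]{LM} identified the
universal oriented theory with birationally invariant fundamental classes;
it has the multiplicative formal group law, and Step 1 of Lemma
\ref{lem:generate} below is a form of this fact. When $B$ is a point,
Kotschick and Schreieder \cite{KS} found the linear combinations of Hodge
and Chern numbers which are birational invariants, and Paulsen and
Schreieder \cite{PS} treated polynomials in the Hodge numbers. Quotients
of bordism groups by flops were computed by Totaro \cite{To}, and over
$B\pi$ by Borisov and Libgober \cite{BL}.

Theorems \ref{thm:main} and \ref{thm:realization} are proved in Sections
\ref{sec:method} and \ref{sec:details}. In Section \ref{sec:rational} we
prove Rosenberg's converse theorem for every group, with no stabilization.
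Section \ref{sec:concl} contains examples, one of which shows that Theorem
\ref{thm:main}(1) is false without stabilization.

\section{Method of Proof of the Main Theorem}
\label{sec:method}

We write $\Omega_*$ and $\Omega^*$ for complex bordism and cobordism, and
$L=\Omega_*(\pt)$. An element of $\Omega_{2m}$ is said to have
\emph{dimension} $m$. Put $\beta=[\bP^1]\in L$. The $K$-orientation of
stably complex manifolds gives a natural multiplicative map
$\mu\co\Omega_*(X)\to K_*(X)$. On coefficients it is
\[
L\to K_*(\pt)=\bZ[t,t^{-1}],\qquad [Z]\mapsto\Td(Z)\,t^{\dim Z}.
\]
Let $I\subset L$ be the kernel of this map, and let $I_N$ be its part of
dimension $N$. Since $\beta\mapsto t$, we have
\begin{equation}
\label{eq:coeff}
L=\bZ[\beta]\oplus I,\qquad K_*(\pt)=(L/I)[\beta^{-1}].
\end{equation}
We identify $K_{2m}(X)$ with $K_0(X)$ by periodicity. Then
$\mu[V]=[D_V]$, where $[V]\in\Omega_*(V)$ is the class of the identity.
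A rational variety $R$ has Todd genus $1$, so $\mu([R]z)=\mu(z)$.

Let $s_\omega$ be the Landweber--Novikov operations on bordism, with
$s_0$ the identity \cite[Part I]{Ad}. They satisfy the Cartan formula, and
their integral span is closed under composition. On a fundamental class,
$s_\omega[Z]=\gamma_\omega\cap[Z]$, where $\gamma_\omega$ is a polynomial
of degree $|\omega|$ in the Conner--Floyd Chern classes of $Z$.

Let $A(V)\subset\Omega_*(V)$ be the group of algebraic classes. It is an
$L$-submodule, since varieties generate $L$ additively. By Lemma
\ref{lem:chern} below it is closed under the $s_\omega$.

The proof rests on one homotopy-theoretic statement and one geometric
statement. The first says that a class with trivial image in $K$-homology
is killed by an operation of a special form.

\begin{prop}
\label{prop:operation}
Let $X$ be a CW complex and let $a\in\Omega_{2m}(X)$ satisfy $\mu(a)=0$.
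Then $Pa=0$ for some homogeneous operation
\begin{equation}
\label{eq:P}
P=\beta^k-\sum_\omega y_\omega s_\omega,\qquad k\ge0,\quad y_\omega\in I,
\end{equation}
in which the sum is finite. If $\mu(a)$ is a torsion class, there is such
a $P$ for which $Pa$ is a torsion class.
\end{prop}

\begin{proof}
Both theories commute with direct limits, so we may assume that $X$ is
finite. Then $\Omega_*(X)$ is a coherent $L$-module \cite{CS}. Let $M$ be
the $L$-span of the classes $s_\omega a$, of which only finitely many are
non-zero. It is closed under the Landweber--Novikov operations, so it is
an $MU_*MU$-subcomodule, and both $M$ and $\Omega_*(X)/M$ are finitely
presented. By Landweber's exact functor theorem \cite{La}, the functor
$-\otimes_LK_*(\pt)$ is exact on finitely presented comodules. Hence
\[
M\otimes_LK_*(\pt)\longrightarrow\Omega_*(X)\otimes_LK_*(\pt)\cong K_*(X)
\]
is injective; the last isomorphism is that of Conner and Floyd. So
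$a\otimes1=0$ in $M\otimes_LK_*(\pt)$. By \eqref{eq:coeff} this means that
$\beta^ka\in IM$ for some $k$, which is the first assertion. For the
second, apply the first to a non-zero multiple of $a$.
\end{proof}

The second statement will be proved in Section \ref{sec:details}.

\begin{thm}
\label{thm:geometric}
Let $V$ be a variety, and let $z=\beta^j[V]+w$ be a homogeneous class with
$w\in I\cdot A(V)$. Then there are a stable model $W\to V$ and a rational
variety $R$ with $[W\to V]=[R]\,z$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(1)} and
\textup{(2)}]
The ``if'' parts follow from Theorem \ref{thm:direct}. For the converses,
let $n=\dim V$ and $n'=\dim V'$, and put
\[
a=u_*(\beta^{n'}[V])-u'_*(\beta^{n}[V'])\in\Omega_{2n+2n'}(B).
\]
In case (1) we have $\mu(a)=0$. Choose $P$ as in Proposition
\ref{prop:operation}, and set $z=P(\beta^{n'}[V])$ and
$z'=P(\beta^n[V'])$. By naturality, $u_*z-u'_*z'=Pa=0$. Since the
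$s_\omega$ preserve algebraic classes, Theorem \ref{thm:geometric} applies
to $z$ and to $z'$. We get stable models with $[W\to V]=[R]z$ and
$[W'\to V']=[R']z'$. Then $W\times R'$ and $W'\times R$ are stable models
with the same class $[R][R']\,u_*z$ over $B$.

In case (2), $\mu(a)$ is a torsion class. The same argument gives models
whose classes agree modulo torsion, and such models have the same higher
Chern numbers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realization}]
The ``if'' part again follows from Theorem \ref{thm:direct}. Conversely,
let $n=\dim V$ and apply Proposition \ref{prop:operation} to the algebraic
class $a=\beta^nz-\beta^m[V]$. We get $\beta^ka\in I\cdot A(V)$. So
Theorem \ref{thm:geometric} applies to
$\beta^{k+n}z=\beta^{k+m}[V]+\beta^ka$, and $\beta^{k+n}$ is the class of
a rational variety.
\end{proof}

Theorem \ref{thm:geometric} asks us to add a term $y[Z\to V]$, with
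$y\in I$, to the class of a stable model. We shall do this by inserting a
toric modification of $(\bC^N,0)$ transversally along a copy of $Z$. There
are three things to check. The normal bundle of $Z$ produces error terms,
and we remove these by induction on $\dim Z$. There must be enough toric
modifications to generate $I$. Finally, a modification cannot be
subtracted, so we reverse its sign by multiplying its center by a curve of
genus $2$, whose bordism class is $-\beta$.

\section{Technical Details}
\label{sec:details}

In this section, Chern classes are Conner--Floyd Chern classes, and $F$ is
the formal group law of complex cobordism. Projective bundles are bundles
of lines. Let $A^{(d)}(V)\subset A(V)$ be the $L$-submodule generated by
the morphisms $Z\to V$ with $\dim Z\le d$, so that $A^{(-1)}(V)=0$.

\begin{lem}
\label{lem:chern}
Let $Z$ be a variety of dimension $d$, and let $\gamma$ be a monomial of
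degree $j>0$ in the Chern classes of some algebraic vector bundles on $Z$.
Then $\gamma\cap[Z]\in A^{(d-1)}(Z)$.
\end{lem}

\begin{proof}
(This is standard; compare \cite{LM}.) The bundles become globally
generated after twisting by a suitable very ample line bundle. So they are
pulled back along a morphism $g\co Z\to G$ to a product of Grassmannians,
and $\gamma=g^*\gamma_0$ with $\gamma_0\in\Omega^{2j}(G)$. The $L$-module
$\Omega^*(G)$ is free on the classes of resolutions $X_\lambda\to G$ of
the Schubert varieties. For reasons of degree, only those of codimension
at least $j$ occur in $\gamma_0$. By \cite{Kl}, a general translate of
$X_\lambda\to G$ is transverse to $g$. The class $g^*[X_\lambda]\cap[Z]$
is then represented by $X_\lambda\times_GZ$, which is a disjoint union of
varieties of dimension at most $d-j$.
\end{proof}

\begin{defn}
A \textbf{local model} of dimension $N\ge2$ is a projective toric
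birational morphism $T\to\bC^N$, with $T$ nonsingular, which is an
isomorphism away from the origin. Let $\overline T\to\bP^N$ be its
extension by the identity, and put
\[
\langle T\rangle=[\overline T]-[\bP^N]\in I_N.
\]
A closed nonsingular subvariety $Z$ of codimension $N$ in a variety $Y$ is
\textbf{split} if we are given line bundles $L_1,\dots,L_N$ on a Zariski
neighborhood of $Z$, and a section $s=(s_1,\dots,s_N)$ of their sum which
is transverse to zero and has zero set $Z$.
\end{defn}

A local model is the blow-up of a monomial ideal $\mathfrak b$ which is
trivial away from the origin. To see this, take a relatively ample
invariant divisor, make it exceptional by adding the divisor of a
monomial, and push forward the sheaf of a large multiple.

If $Z\subset Y$ is split, substituting the $s_i$ into $\mathfrak b$ gives
an ideal sheaf on $Y$ which is trivial away from $Z$. Let $Y_T\to Y$ be
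its blow-up. Locally near $Z$ the section $s$ is a smooth map to $\bC^N$,
and $Y_T$ is the pull-back of $T$. So $Y_T$ is a variety. We say that it
is obtained by \emph{inserting $T$ along $Z$}. If $T=\Bl_0\bC^N$, then
$Y_T=\Bl_ZY$, and in this case we do not require $Z$ to be split.

\begin{lem}
\label{lem:insert}
For each local model $T$ there is a power series
$\theta_T(x_1,\dots,x_N)$, with coefficients in $I$ and constant term
$\langle T\rangle$, such that for every split $i\co Z\hookrightarrow Y$,
\begin{equation}
\label{eq:insert}
[Y_T\to Y]=[Y]+i_*\bigl(\theta_T(c_1L_1,\dots,c_1L_N)\cap[Z]\bigr).
\end{equation}
For $T=\Bl_0\bC^N$ the series is symmetric, and \eqref{eq:insert} holds
for any nonsingular $Z$, with the Chern roots of the normal bundle as
arguments.
\end{lem}

\begin{proof}
We use deformation to the normal cone, as in \cite{LP}. Let $\nu$ be the
normal bundle of $Z$ and let $\cY=\Bl_{Z\times0}(Y\times\bP^1)$. The fiber
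of $\cY$ over $\infty$ is $Y$. The fiber over $0$ is the union of $\Bl_ZY$
and $\bP(\nu\oplus\cO)$, which meet transversally along $\bP(\nu)$.

The strict transform $\cZ$ of $Z\times\bP^1$ is smooth over $\bP^1$. It
misses $\Bl_ZY$, and it meets $\bP(\nu\oplus\cO)$ in the zero section of
$\nu$. If $Z$ is split, then $\cZ$ is split by the $s_i$ divided by the
equation of the exceptional divisor. Insert $T$ along $\cZ$. This replaces
$Y$ by $Y_T$, and replaces $\bP(\nu\oplus\cO)$ by the associated bundle
$\overline T_\nu\to Z$ with fiber $\overline T$.

Now compute the first Chern class of the pull-back of $\cO_{\bP^1}(1)$
from each of the two fibers, and push forward to $Y$. This gives
\[
[Y]=[\Bl_ZY]+[\bP(\nu\oplus\cO)]+\kappa,\qquad
[Y_T]=[\Bl_ZY]+[\overline T_\nu]+\kappa.
\]
Here $\kappa$ comes from the terms of $F(x,y)$ divisible by $xy$. It is
the same in both equations, since it depends only on a neighborhood of
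$\bP(\nu)$. Therefore
$[Y_T]-[Y]=[\overline T_\nu]-[\bP(\nu\oplus\cO)]$.

Define $\theta_T$ by integrating along the fibers of the universal bundles
with fibers $\overline T$ and $\bP^N$ over $B(S^1)^N$, and subtracting.
For the ordinary blow-up, do this over $BU(N)$. Then \eqref{eq:insert}
holds, and the constant term is $\langle T\rangle$.

To see that the coefficients $\theta_\alpha$ lie in $I$, take
$Z=\prod\bP^{k_i}$ and $\nu=\bigoplus\cO_i(1)$. The varieties
$\overline T_\nu$ and $\bP(\nu\oplus\cO)$ are birational, so
\[
\sum_{\alpha\le k}\theta_\alpha\prod_i[\bP^{k_i-\alpha_i}]\in I.
\]
Induction on $k=(k_1,\dots,k_N)$ gives $\theta_k\in I$.
\end{proof}

Modifications with disjoint centers contribute additively. More precisely,
let $W_1\to Y$ and $W_2\to Y$ be birational morphisms of varieties which
are isomorphisms over open sets $U_1$ and $U_2$ with $U_1\cup U_2=Y$. Then
$W=W_1\times_YW_2$ is a variety, and $[W]=[W_1][W_2]$ in $\Omega^0(Y)$.
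Since $[W_i]-1$ vanishes on $U_i$, the product $([W_1]-1)([W_2]-1)$ is
zero. So
\begin{equation}
\label{eq:add}
[W]-[Y]=([W_1]-[Y])+([W_2]-[Y])\quad\text{in }\Omega_*(Y).
\end{equation}

\begin{lem}
\label{lem:generate}
For each $N\ge2$, the classes $\langle T\rangle$ of local models of
dimension $N$ generate the abelian group $I_N$.
\end{lem}

\begin{proof}
Let $b(x,y)=\sum b_{ij}x^iy^j$ be the series $\theta_T$ for
$T=\Bl_0\bC^2$. For line bundles $M_1,M_2$ on a variety $C$, put
\[
q(C;M_1,M_2)=\langle b(c_1M_1,c_1M_2),[C]\rangle\in I.
\]
For any variety $R$ we then have
\begin{equation}
\label{eq:triangular}
q\bigl(\bP^i\times\bP^j\times R;\cO(1,0),\cO(0,1)\bigr)
=\sum_{i'\le i,\;j'\le j}b_{i'j'}\,[\bP^{i-i'}\times\bP^{j-j'}\times R].
\end{equation}

\emph{Step 1: the $b_{ij}$ generate the ideal $I$.} Let $J\subset I$ be
the ideal they generate. Apply the fixed point formula in complex
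cobordism \cite{BPR} to $\overline T$ and $\bP^2$. The fixed points at
infinity cancel, and we get
\[
b(x,y)=\frac1{x\,(y-_Fx)}+\frac1{y\,(x-_Fy)}-\frac1{xy}.
\]
Substitute $x=F(y,z)$, and let $\bar z$ be the formal inverse of $z$. The
result is the following identity in $L[[y,z]]$:
\[
z\bigl(1+xy\,b(x,y)\bigr)=F(y,z)+y\cdot(z/\bar z).
\]
Modulo $J$, it shows that $F(y,z)$ has degree at most $1$ in $y$. By
symmetry the same is true in $z$, so $F(y,z)\equiv y+z-\beta yz$. The
coefficients of $F$ generate the ring $L$ \cite{Q}. Hence
$L=\bZ[\beta]+J$, and $J=I$ by \eqref{eq:coeff}.

\emph{Step 2: toric varieties generate $L$ additively.} (This is known
\cite{SU}.) Their span is a subring containing $\beta$. When $R$ is a
point, the left side of \eqref{eq:triangular} is a difference of two toric
varieties. By induction on $i+j$, the subring contains every $b_{ij}$. By
Step 1 and induction on dimension, it is all of $L$.

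\emph{Step 3: if $C$ is toric and $M_1^{-1},M_2^{-1}$ are ample, then
$q(C;M_1,M_2)$ is a difference $\langle T'\rangle-\langle T\rangle$.} Let
$X$ be the total space of $M_1\oplus M_2$, a nonsingular quasi-projective
toric variety of dimension $N=\dim C+2$. We embed it in a local model.

An interior lattice point of the polytope of a high power of
$(M_1\otimes M_2)^{-1}$ gives a character which is regular on $X$ and
vanishes on every invariant divisor. Such characters are the lattice
points of an open cone. Any nonempty open cone contains a lattice basis:
extend a primitive vector of the cone to a basis, and add large multiples
of it to the other basis vectors. So there is a birational toric morphism
$g\co X\to\bC^N$ which sends the whole toric boundary to the origin.

Embed $X$ in some $\bP^l$ by characters. After multiplying by a common
factor, we may assume that they are nonconstant monomials on $\bC^N$. Let
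$\mathfrak a$ be the ideal they generate, and let $\mathfrak m$ be the
ideal of the origin. Then $\mathfrak a\cO_X$ is invertible and is trivial
off the boundary, so it contains $\mathfrak m^e\cO_X$ for large $e$. Put
$\mathfrak b=\mathfrak a+\mathfrak m^e$.

Since $\mathfrak b\cO_X=\mathfrak a\cO_X$, the map $g$ lifts to
$X\to\Bl_{\mathfrak b}\bC^N$. The generators of $\mathfrak a$ define a
morphism to $\bP^l$ on a neighborhood of the image, and the composite is
the given embedding of $X$. So the lift is an immersion, and it is an open
immersion because it is birational. Normalize $\Bl_{\mathfrak b}\bC^N$ and
take a projective toric resolution which does not change the nonsingular
locus \cite[Theorem 11.1.9]{CLS}. This gives a local model $T$ containing
$X$ as an open subset.

The zero section $C\subset T$ is closed and invariant, and lies over the
origin. So $T'=\Bl_CT$ is also a local model. By Lemma \ref{lem:insert},
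$\langle T'\rangle-\langle T\rangle=q(C;M_1,M_2)$.

\emph{Step 4.} Let $G\subset I$ be the graded subgroup generated by all
the $\langle T\rangle$. Let $C$ be toric, let $M_1,M_2$ be arbitrary, and
let $H$ be ample on $C$. The function
\[
k\longmapsto q(C;M_1\otimes H^{-k},M_2\otimes H^{-k})
\]
is a polynomial in $k$, as one sees by using the logarithm of $F$ over
$L\otimes\bQ$. Its finite differences of high order vanish, so its value
at $0$ is an integral combination of its values at large $k$. By Step 3,
$q(C;M_1,M_2)\in G$. Now \eqref{eq:triangular} and induction on $i+j$ give
$b_{ij}[R]\in G$ for every toric $R$. By Steps 1 and 2, $G=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geometric}]
Let $\Sigma\subset L$ be the multiplicative set of classes of rational
varieties, and denote localization at $\Sigma$ by a subscript. Let
$n=\dim V$. Call an element $x\in A(V)_\Sigma$ of dimension $n$
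\emph{attainable} if there are a rational variety $R$ and a birational
morphism of varieties $W\to V\times R\times\bP^1$, which is an isomorphism
outside the fibers over finitely many points of $\bP^1$, such that
\[
[W\to V]=\beta[R]\,([V]+x)\quad\text{in }A(V)_\Sigma.
\]

A sum of attainable elements is attainable. Indeed, given $(R_1,W_1)$ and
$(R_2,W_2)$, use an automorphism of $\bP^1$ to make the two finite sets
disjoint. Then apply \eqref{eq:add} to the modifications $W_1\times R_2$
and $W_2\times R_1$ of $V\times R_1\times R_2\times\bP^1$.

We claim that every element of $(I\cdot A(V))_\Sigma$ of dimension $n$ is
attainable. This proves the theorem. For if we apply it to $w/\beta^j$, we
get $\beta^j[W]=\beta[R]z$ in $A(V)_\Sigma$. So
$[R_1]\beta^j[W]=[R_1]\beta[R]z$ in $A(V)$ for some rational variety
$R_1$, and $W\times R_1\times(\bP^1)^j$ is the required stable model.

We prove the claim for $(I\cdot A^{(d)}(V))_\Sigma$ by induction on $d$.
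The case $d=-1$ is trivial. Let $Z\to V$ be a morphism with $\dim Z=d$.
Let $y\in I$ and a rational variety $R_0$ be given, with $y/[R_0]$ of
dimension $n-d$. Write $\equiv$ for congruence modulo
$I\cdot A^{(d-1)}(V)$ or its localization, and take all classes over $V$.
By additivity and induction, it suffices to find an attainable $x$ with
\begin{equation}
\label{eq:goal}
x\equiv\frac{y}{[R_0]}\,[Z].
\end{equation}

First we replace $Z$ by a split subvariety. Choose an embedding
$Z\subset\bP^m$ with $m>d$, and use it to embed $Z$ in
\[
V\times\bP^m\times\{0\}\subset Y_0=V\times\bP^m\times\bP^1.
\]
The codimension in $Y_0$ is $c=n+m+1-d\ge2$. Let $Y_1=\Bl_ZY_0$, with
exceptional divisor $E$. By Lemmas \ref{lem:insert} and \ref{lem:chern},
\begin{equation}
\label{eq:Y1}
[Y_1]\equiv\beta[\bP^m][V]+y_0[Z]\qquad\text{for some }y_0\in I_c.
\end{equation}
Let $H$ be a very ample bundle on $Y_1$ which is the product of $\cO(-E)$
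and a bundle from $Y_0$. Then $E=\bP(\nu')$ for a bundle $\nu'$ of rank
$c$ on $Z$, with $H|_E=\cO(1)$. Let $Z_1$ be the intersection of $E$ with
$c-1$ general members of $|H|$. It is a split subvariety of $Y_1$, of
dimension $d$ and codimension $c$. The fiber integral of $c_1(H)^{c-1}$
along $E\to Z$ is a power series in the Chern classes of $\nu'$ with
constant term $1$. So Lemma \ref{lem:chern} gives
\begin{equation}
\label{eq:Z1}
[Z_1]-[Z]\in A^{(d-1)}(V).
\end{equation}

Next we provide for signs. Let $S$ be the blow-up of $\bP^1\times\bP^1$ at
the twelve base points of a general pencil of curves of bidegree $(2,3)$.
Let $C_+\subset S$ be a general fiber of one of the rulings, and let
$C_-\subset S$ be a general member of the pencil. Each is a smooth fiber
of a morphism $S\to\bP^1$. Their genera are $0$ and $2$, so
$[C_\pm]=\pm\beta$.

Put $R'=R_0\times\bP^1$ and $Y_2=Y_1\times R'\times S$. For any point
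$r\in R'$, the subvariety $Z_1\times\{r\}\times C_\pm$ of $Y_2$ is split,
of codimension $N=c+\dim R_0+2$. Its line bundles are those of $Z_1$
together with trivial ones. By Lemma \ref{lem:insert}, inserting a local
model $T$ along it changes the class of $Y_2$ by
\[
[C_\pm]\cdot\bigl(\theta_T\cap[Z_1]\bigr)\equiv\pm\beta\langle T\rangle[Z].
\]
The congruence follows from Lemma \ref{lem:chern} and \eqref{eq:Z1}.

By Lemma \ref{lem:generate}, we can write
\[
v:=\beta[\bP^m][S]\,y-[R_0][S]\,y_0=\sum_i\pm\langle T_i\rangle
\quad\text{in }I_N.
\]
Choose distinct points $r_i\in R'$, and insert $T_i$ along
$Z_1\times\{r_i\}\times C_\pm$, using the sign with which $T_i$ occurs.
Call the result $W$, and put $R=\bP^m\times R'\times S$. All the centers
lie over $0\in\bP^1$, so $W$ defines an attainable element $x$. By
\eqref{eq:add} and \eqref{eq:Y1},
\begin{align*}
[W]&\equiv\beta[R][V]+\beta[R_0][S]\,y_0[Z]+\beta v[Z]\\
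&=\beta[R][V]+\beta^2[\bP^m][S]\,y[Z]
=\beta[R]\Bigl([V]+\frac{y}{[R_0]}[Z]\Bigr).
\end{align*}
This is \eqref{eq:goal}.
\end{proof}

It remains to adjust the Hodge numbers.

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(3)}]
The condition is necessary because the $h^{p,0}$ are stable birational
invariants. For the converse, put
\[
e(X)=\sum(-1)^{p+q}h^{p,q}(X)\,x_1^px_2^q.
\]
By Riemann--Roch, setting $x_1=x$ and $x_2=1$ gives a ring homomorphism
$\chi(-;x)\co L\to\bZ[x]$. For toric $X$ we have
$e(X)=\chi([X];x_1x_2)$. If $T$ is inserted along a split $Z\subset Y$,
the preimage of $Z$ is a Zariski locally trivial bundle over $Z$. So
additivity of the Hodge--Deligne polynomial gives
\begin{equation}
\label{eq:hodge}
e(Y_T)-e(Y)=e(Z)\,\chi(\langle T\rangle;x_1x_2).
\end{equation}

Let $W$ and $W'$ be the models from (1) or (2). We may assume that their
dimension $N$ is at least $2$. By hypothesis $e(W)-e(W')=x_1x_2Q$, where
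$Q$ has the symmetries of a Hodge polynomial in dimension $N-2$. By
\cite{KS}, any such $Q$ is a sum $\sum\epsilon_ie(Z_i)$ with
$\epsilon_i=\pm1$, where each $Z_i$ has dimension $N-2$ and is a product
of copies of $\bP^1$, $\bP^2$ and a plane cubic. Each $Z_i$ embeds as a
split subvariety of $C=(\bP^2)^N$. By Lemma \ref{lem:generate},
\[
([\bP^1\times\bP^1]-[\bP^2])\,[C]=\sum_j\delta_j\langle T_j\rangle,
\qquad\delta_j=\pm1,
\]
and $\chi(-;x_1x_2)$ takes the value $x_1x_2\,e(C)$ on this class.

For each pair $(i,j)$, insert $T_j$ along $\{\pt\}\times Z_i$. Do this in
$W'\times C$ if $\epsilon_i\delta_j=1$ and in $W\times C$ otherwise, using
a new point each time. By \eqref{eq:hodge}, the resulting stable models
$W_1$ and $W_1'$ have the same Hodge numbers.

Each center maps to a point of $B$. So the difference of the two classes
over $B$ has changed by $y[\pt]$, where $y=[W_1]-[W_1']\in I$. Since the
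Hodge numbers agree, $\chi(y;x)=0$. Write $y=\sum\pm\langle T_l\rangle$,
and insert the $T_l$ at distinct points, of $W_1'$ for the sign $+$ and of
$W_1$ for the sign $-$. This cancels $y[\pt]$. By \eqref{eq:hodge}, it
changes $e(W_1)-e(W_1')$ by $-\chi(y;x_1x_2)=0$.
\end{proof}

\section{The Rational ``Converse Theorem'' for All Groups}
\label{sec:rational}

For rational linear functionals, no stabilization is needed. The following
is \cite[Theorem 4.3]{Ro} with the hypothesis on the group removed.

\begin{thm}
\label{thm:linear}
Let $B$ be any CW complex and let $\xi\co\Omega_{2n}(B)\otimes\bQ\to\bQ$
be linear. Suppose that $\xi[W\to B]=\xi[V\to B]$ whenever $W\to V$ is a
birational morphism of $n$-dimensional varieties over $B$. Then there is a
class $x\in H^*(B,\bQ)$ such that
\[
\xi[V\xrightarrow{u}B]=\langle\cT(V)\cup u^*x,[V]\rangle
\]
for every $n$-dimensional variety $V$ and every $u$.
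\end{thm}

\begin{proof}
Let $A\subset\Omega_*(B)\otimes\bQ$ be the span of all maps from
varieties. It is a module over $L_\bQ=L\otimes\bQ$, and it is closed under
the $s_\omega$ by Lemma \ref{lem:chern}. By Lemma \ref{lem:generate}, $IA$
is spanned by the differences $[Z\times\overline T]-[Z\times\bP^N]$ with
$Z$ a variety over $B$. So $\xi$ vanishes on the part of $IA$ of dimension
$n$.

Identifying rational homology with rational framed bordism gives
\[
\Omega_*(B)\otimes\bQ=H_*(B,\bQ)\otimes L_\bQ,
\]
and $\mu\otimes\bQ$ has kernel $H_*(B,\bQ)\otimes I$. For each homogeneous
linear form $\lambda$ on $L_\bQ$, the map
$h\otimes l\mapsto\lambda(l)\,h\otimes1$ is a stable operation. It is
therefore a locally finite $L_\bQ$-combination of the $s_\omega$, and it
preserves $A$. It follows that $A=A_0\otimes L_\bQ$ for a graded subspace
$A_0\subset H_*(B,\bQ)$. Hence the kernel of $\mu$ on $A$ is
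$A_0\otimes I=IA$.

So on the part of $A$ of dimension $n$, the functional $\xi$ factors
through $\Ch\circ\mu$, which sends $[V\xrightarrow{u}B]$ to
$u_*(\cT(V)\cap[V])$. Extend the resulting functional to
$\bigoplus_{j\le n}H_{2j}(B,\bQ)$ to obtain $x$.
\end{proof}

Here $A_0$ is the span of the fundamental classes of varieties.
Rosenberg's hypothesis says that $A_0$ is all of the even homology, and
then the formula holds on every bordism class. In general one has to
restrict it to varieties, since birational invariance puts no condition on
$\xi$ outside $A$.

After stabilization, more is true: a single model can be found in which
the Chern classes carry no information beyond the Todd class.

\begin{thm}
\label{thm:normalform}
Every variety $V$ has a stable model $f\co W\to V$ with the following
property. For each monomial $c$ in the ordinary Chern classes of $W$, the
class $f_*(c\cap[W])\in H_*(V,\bQ)$ is a rational multiple of a
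homogeneous component of $\cT(V)\cap[V]$.
\end{thm}

\begin{proof}
Let $n=\dim V$, and let $\tau_j\in H_{2j}(V,\bQ)$ be the components of
$\cT(V)\cap[V]$. For a suitable integer $q>0$, each $q\tau_j$ is
represented by a stably framed manifold $M_j\to V$. The class
\[
a=q[V]-\sum_j\beta^{n-j}[M_j\to V]
\]
satisfies $\Ch\mu(a)=0$. By Proposition \ref{prop:operation}, $Pa$ is a
torsion class for some $P$ of the form \eqref{eq:P}. Since $M_j$ is
framed, $s_\omega[M_j]=0$ for $\omega\ne0$. By the Cartan formula,
$P[V]$ therefore lies rationally in $\sum_jL_\bQ\,[M_j]$.

By Theorem \ref{thm:geometric}, there is a stable model whose class is
$[R]\cdot P[V]$, and this lies in the same submodule. The class
$f_*(c\cap[W])$ depends linearly on the bordism class of $W\to V$. On a
product $X\times M_j\to V$ its value is a multiple of $\tau_j$.
\end{proof}

\section{Examples and Concluding Remarks}
\label{sec:concl}

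We end with some cases of Theorem \ref{thm:main}, and with what the
theorem leaves open.

\begin{example}
Let $g\ge4$ and $\pi=\bZ^{2g}$. Let $V$ be a nonsingular theta divisor in
a principally polarized abelian variety of dimension $g$. Let $V'$ be the
$(g-1)$st symmetric product of a curve of genus $g$. Both have fundamental
group $\pi$, and we identify the two Albanese tori by a diffeomorphism
that matches the polarizations. In each case the derived direct image of
the structure sheaf is $\cO_\Theta$; for $V'$ this is Kempf's theorem
\cite{Ke}. So the two classes in $K_0(B\pi)$ agree.

The varieties themselves are not bordant, since their Euler
characteristics are $(-1)^{g-1}g!$ and $(-1)^{g-1}\binom{2g-2}{g-1}$. By
Theorem \ref{thm:main}, they have stable models which are bordant over the
torus. Both have $h^{p,0}=\binom gp$ for $p<g$, so these models can also
be chosen with the same Hodge numbers.
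\end{example}

\begin{example}
\label{ex:finite}
If $\pi$ is finite, then $K_0(B\pi)=\bZ$ \cite{Gr}, and the Dolbeault
class is just the Todd genus. So two varieties with the same finite
fundamental group and the same Todd genus have stable models which are
bordant over $B\pi$. None of the torsion in $\Omega_*(B\pi)$ gives a
further stable birational invariant.

This shows that stabilization cannot be dropped. Let $V$ be an abelian
variety of dimension $n$, let $\pi=(\bZ/p)^{2n}$, and let $u$ classify the
covering given by multiplication by $p$. Then $u$ and the constant map
give the same class in $K_0(B\pi)$. But $u_*[V]\in H_{2n}(B\pi,\bZ)$ is
non-zero, and this class is preserved both by bordism and by birational
equivalence.
\end{example}

\begin{example}
The space $B$ need not be aspherical. A class $b\in H^2(V,\bZ/m)$, such as
a lift of an element of the Brauer group, gives a map
$V\to K(\bZ/m,2)$. This space has the $K$-homology of a point \cite{AH}.
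So if a characteristic number built from $b$, cohomology operations and
Chern classes is unchanged under pull-back to stable models, then it is a
function of the Todd genus.
\end{example}

\begin{rem}
We give no bound on the number of dimensions that must be added in Theorem
\ref{thm:main}. We also do not determine when two varieties have bordant
birational models of their own dimension. By Example \ref{ex:finite}, the
answer to that question must involve more than periodic $K$-homology. The
first invariant to consider is the class in
$\Omega_*(B)/I\,\Omega_*(B)$, which is unchanged by blow-ups by Lemma
\ref{lem:insert}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ad} J. F. Adams, \emph{Stable Homotopy and Generalised Homology},
University of Chicago Press, 1974.

\bibitem{AH} D. W. Anderson and L. Hodgkin, \emph{The $K$-theory of
Eilenberg--MacLane complexes}, Topology \textbf{7} (1968), 317--329.

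\bibitem{BD} P. Baum and R. G. Douglas, \emph{$K$ homology and index
theory}, Proc. Sympos. Pure Math. \textbf{38}, Part 1, Amer. Math. Soc.,
1982, 117--173.

\bibitem{BFM} P. Baum, W. Fulton and R. MacPherson, \emph{Riemann--Roch
and topological $K$-theory for singular varieties}, Acta Math.
\textbf{143} (1979), 155--192.

\bibitem{BW} J. Block and S. Weinberger, \emph{Higher Todd classes and
holomorphic group actions}, Pure Appl. Math. Q. \textbf{2} (2006),
1237--1253.

\bibitem{BL} L. Borisov and A. Libgober, \emph{Higher elliptic genera},
Math. Res. Lett. \textbf{15} (2008), 511--520.

\bibitem{BSY} J.-P. Brasselet, J. Sch\"urmann and S. Yokura,
\emph{Hirzebruch classes and motivic Chern classes for singular spaces},
J. Topol. Anal. \textbf{2} (2010), 1--55.

\bibitem{BPR} V. Buchstaber, T. Panov and N. Ray, \emph{Toric genera},
Int. Math. Res. Not. (2010), 3207--3262.

\bibitem{CT} J. Carlson and D. Toledo, \emph{Harmonic mappings of K\"ahler
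manifolds to locally symmetric spaces}, Publ. Math. IH\'ES \textbf{69}
(1989), 173--201.

\bibitem{CF} P. E. Conner and E. E. Floyd, \emph{The Relation of Cobordism
to $K$-Theories}, Lecture Notes in Math. \textbf{28}, Springer, 1966.

\bibitem{CS} P. E. Conner and L. Smith, \emph{On the complex bordism of
finite complexes}, Publ. Math. IH\'ES \textbf{37} (1969), 117--221.

\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric Varieties},
Grad. Stud. Math. \textbf{124}, Amer. Math. Soc., 2011.

\bibitem{Da} J. F. Davis, \emph{Manifold aspects of the Novikov
conjecture}, Surveys on Surgery Theory, Vol.~1, Ann. of Math. Stud.
\textbf{145}, Princeton Univ. Press, 2000, 195--224.

\bibitem{Gr} J. P. C. Greenlees, \emph{$K$-homology of universal spaces
and local cohomology of the representation ring}, Topology \textbf{32}
(1993), 295--308.

\bibitem{Ka} P. J. Kahn, \emph{Characteristic numbers and oriented
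homotopy type}, Topology \textbf{3} (1965), 81--95.

\bibitem{Ke} G. Kempf, \emph{On the geometry of a theorem of Riemann},
Ann. of Math. \textbf{98} (1973), 178--185.

\bibitem{Kl} S. Kleiman, \emph{The transversality of a general translate},
Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{KS} D. Kotschick and S. Schreieder, \emph{The Hodge ring of
K\"ahler manifolds}, Compos. Math. \textbf{149} (2013), 637--657.

\bibitem{La} P. S. Landweber, \emph{Homological properties of comodules
over $MU_*(MU)$ and $BP_*(BP)$}, Amer. J. Math. \textbf{98} (1976),
591--610.

\bibitem{LM} M. Levine and F. Morel, \emph{Algebraic Cobordism}, Springer,
2007.

\bibitem{LP} M. Levine and R. Pandharipande, \emph{Algebraic cobordism
revisited}, Invent. Math. \textbf{176} (2009), 63--130.

\bibitem{PS} M. Paulsen and S. Schreieder, \emph{The construction problem
for Hodge numbers modulo an integer}, Algebra Number Theory \textbf{13}
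(2019), 2427--2434.

\bibitem{Q} D. Quillen, \emph{Elementary proofs of some results of
cobordism theory using Steenrod operations}, Adv. Math. \textbf{7} (1971),
29--56.

\bibitem{Ro} J. Rosenberg, \emph{An analogue of the Novikov Conjecture in
complex algebraic geometry}, Trans. Amer. Math. Soc. \textbf{360} (2008),
383--394.

\bibitem{SU} G. Solomadin and Yu. Ustinovskiy, \emph{Projective toric
polynomial generators in the unitary cobordism ring}, Sb. Math.
\textbf{207} (2016), 1601--1624.

\bibitem{To} B. Totaro, \emph{Chern numbers for singular varieties and
elliptic homology}, Ann. of Math. \textbf{151} (2000), 757--791.

\end{thebibliography}
\end{document}
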